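\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\QA}{\mathcal{Q}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title{Tangles that can replace a quasi-alternating crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57K10}
\keywords{Quasi-alternating link, tangle, Tait graph, Jones polynomial}

\begin{abstract}
An alternating tangle can replace any quasi-alternating crossing of the same sign, and the resulting link is quasi-alternating. We determine exactly which sums of alternating tangles of both signs have this property. The answer is an inequality involving minimal cuts in their Tait graphs. We also solve the problem for Montesinos tangles in every framing. As an application, for all slopes outside two explicit intervals, we decide whether replacing a crossing of an alternating link by a rational tangle gives a quasi-alternating link.
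\end{abstract}
\maketitle

\section{Introduction}

Quasi-alternating links share the homological properties of alternating links, but no general method is known for recognizing them. Most known examples are obtained from smaller ones by replacing a crossing with a tangle.

\begin{definition}[\cite{OS}]
The class $\QA$ of \emph{quasi-alternating links} is generated from the unknot by the following rule. If the smoothings $L_0$, $L_\infty$ of a crossing $c$ in a diagram $L$ belong to $\QA$, and $\det(L)=\det(L_0)+\det(L_\infty)$, then $L$ belongs to $\QA$. Such a crossing $c$ is called \emph{quasi-alternating}.
\end{definition}

The class $\QA$ contains the non-split alternating links \cite{OS}. It is closed under mirror images and connected sums \cite{CK, ChK}. Its members have thin reduced Khovanov homology, which has the following consequence.

\begin{prop}[\cite{MO}]\label{thin}
If $L\in\QA$, then $V_L(t)=\pm t^{a}P(-t)$ for some $a\in\frac12\mathbb Z$ and some nonzero polynomial $P$ with nonnegative coefficients.
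\end{prop}

We draw a given crossing as the tangle $[1]$. Call a tangle $T$ \emph{universal} if replacing any quasi-alternating crossing of any diagram by $T$ gives a quasi-alternating link. Champanerkar and Kofman \cite[Theorem 2.1]{CK} proved that positive rational tangles are universal. This was extended to products of rational tangles by Qazaqzeh, Chbili and Qublan \cite{QCQ}, and to positive alternating tangles by Chbili and Kaur \cite{ChK}. Kaur and Sharama \cite{KS} asked for which other tangles the construction works. They treated some tangles of the opposite sign under extra hypotheses on the crossing, and some particular non-alternating families.

In this paper, we give a necessary and sufficient condition for a sum of alternating tangles of arbitrary signs to be universal (Theorem \ref{main}). For example, let $T$ be a positive alternating tangle with mirror image $-T$. Then $[q]+(-T)$ is universal if and only if $q$ is at least the size of a minimal cut between the terminals of the Tait graph of $T$. So a tangle of the wrong sign can be inserted at any quasi-alternating crossing, once that crossing has been twisted enough, and we know exactly how much is enough. The theorem also admits non-alternating summands, so it can be iterated. The negative half of the proof finds a negative real zero of the Jones polynomial.

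In Section \ref{sec:mont}, we allow tangles to be inserted with any framing, and we find all universal Montesinos tangles (Theorem \ref{mont}). This uses Issa's classification of quasi-alternating Montesinos links \cite{Issa}.

In Section \ref{sec:alt}, we replace the hypothesis on the crossing in \cite{ChK} by the weakest possible one (Theorem \ref{weak}). We also extend the results on pretzel links in \cite{CK, Greene} to all alternating diagrams with one crossing replaced by a rational tangle of the wrong sign, apart from two intervals of slopes (Theorem \ref{wrong}).

We do not characterize universal tangles in general. The gluing theorem for thin links in \cite{KWZ} suggests the following criterion, which we can prove for Montesinos tangles. By Remark \ref{examples}, the closed arc $[0,\infty]$ is not enough.

\begin{question}\label{q}
Suppose that $N(T+[r])\in\QA$ for all slopes $r$ in an open arc containing $[0,\infty]$. Must $T$ be universal?
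\end{question}

\section{Replacing a quasi-alternating crossing}

Tangles have four endpoints and may have closed components. We write $S+T$ for the horizontal sum, and $N(T)$, $D(T)$ for the numerator and denominator closures. A \emph{slope} is a point $r$ of the circle $\mathbb Q\cup\{\infty\}$, and $[r]$ is the rational tangle with fraction $r$. Intervals are sets of slopes, and $-\infty=\infty$.

An \emph{exterior} $H$ is a tangle in the complement of a ball. Filling the ball with $T$ gives a link $H(T)$, and we abbreviate $H([r])$ to $H(r)$. Thus a diagram with a chosen crossing is $H(1)$, and its smoothings are $H(0)$ and $H(\infty)$. We say that $H$ is \emph{quasi-alternating on} a set of slopes $J$ if $H(r)\in\QA$ for all $r\in J$. Sets of rational fillings were studied in this way in \cite{Watson, KWZ}.

\begin{definition}
A set of slopes $J$ \emph{supports} a tangle $T$ if $H(T)\in\QA$ for every exterior $H$ that is quasi-alternating on $J$.
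\end{definition}

A \emph{network} is a connected graph $G$ embedded in a disk, with distinct vertices $s$ and $t$ at the top and the bottom of the boundary. It is the Tait graph of an alternating tangle $T(G)$, with signs chosen so that a single edge gives $[1]$. We call $T(G)$ a \emph{positive}, and $-T(G)$ a \emph{negative}, alternating tangle. These are all the alternating tangle diagrams whose two closures are connected diagrams. Let
\begin{itemize}
\item $m=m(G)$ be the number of edges joining $s$ to $t$;
\item $k=k(G)$ be the least size of a \emph{cut}, that is, a set of edges separating $s$ from $t$;
\item $d=d(G)$ be the distance from $s$ to $t$.
\end{itemize}

A tangle is \emph{elementary} if it is of one of the following three kinds. We attach to it two integers $\kappa^-\leq\kappa^+$.
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
 & $\kappa^-$ & $\kappa^+$\\ \hline
positive alternating, $T(G)$ & $m$ & $k$\\ \hline
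negative alternating, $-T(G)$ & $-k$ & $-m$\\ \hline
\emph{narrow}: supported by $(j,j+1)$, with $j\in\mathbb Z$ & $j$ & $j+1$\\ \hline
\end{tabular}
\end{center}
For example, a rational tangle $[r]$ with $r\neq0,\infty$ is elementary, with $\kappa^-=\lfloor r\rfloor$ and $\kappa^+=\lceil r\rceil$. For a sum $U=T_1+\dots+T_n$ of elementary tangles, let $\kappa^\pm(U)=\sum_i\kappa^\pm(T_i)$.

\begin{theorem}\label{main}
A sum $U$ of elementary tangles is universal if and only if $\kappa^-(U)\geq0$. In particular, a sum of alternating tangles $\pm T(G_i)$ is universal if and only if
\[
\sum_{\text{positive summands}} m(G_i)\ \geq \sum_{\text{negative summands}} k(G_i).
\]
\end{theorem}

We first recall some standard facts \cite{Conway, GK}. Every tangle has a vector $v(T)=(\alpha_T,\beta_T)\in\mathbb Z^2$, defined up to sign, with $\det N(T)=|\alpha_T|$ and $\det D(T)=|\beta_T|$. It satisfies $v([p/q])=(p,q)$ and
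\[
v(S+T)=(\alpha_S\beta_T+\beta_S\alpha_T,\ \beta_S\beta_T).
\]
If $v(T)\neq0$, the \emph{fraction} of $T$ is $F(T)=\alpha_T/\beta_T$. Every exterior has the form $X\mapsto N(S+X)$, so
\begin{equation}\label{linear}
\det H(T)=|\ell_H(v(T))|
\end{equation}
for an integral linear form $\ell_H$. For a network, $v(T(G))=(\tau(G),\tau(G/st))$. Here $\tau$ counts spanning trees, and $G/st$ is $G$ with $s$ and $t$ identified. We write
\[
T\{r\}=N(T+[-r]).
\]
This link has determinant zero when $r=F(T)$, and $T\{\infty\}=D(T)$.

A \emph{reframing} $\varphi$ is a composition of quarter-turn rotations and twists of adjacent endpoints. Reframings act on slopes through $PSL_2(\mathbb Z)$, with $\varphi[r]=[\varphi r]$ and $(\varphi T)\{\varphi r\}=T\{r\}$. A reframing can be absorbed into the exterior, so $J$ supports $T$ if and only if $\varphi J$ supports $\varphi T$. The same holds for mirror images, which act on slopes by $r\mapsto-r$.

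Slopes $p/q$ and $p'/q'$ are \emph{neighbors} if $|pq'-p'q|=1$. A \emph{Farey arc} is a closed arc whose ends are neighbors. Every Farey arc is carried to $[0,\infty]$ by a reframing.

The next lemma restates \cite[Theorem 2.1]{CK} without reference to a framing; compare \cite{Watson}.

\begin{lemma}\label{CK}
An exterior $H$ is quasi-alternating on a Farey arc $J$ if and only if $H(r)\in\QA$ at both ends of $J$, and $\det H(r)\neq0$ for all $r\in J$. Moreover, $T$ is universal if and only if $[0,\infty]$ supports $T$.
\end{lemma}

\begin{proof}
We may assume that $J=[0,\infty]$ and $H(0),H(\infty)\in\QA$. The form $\ell_H$ has no zero on $J$ exactly when its two coefficients have the same sign. This happens exactly when $\det H(1)=\det H(0)+\det H(\infty)$, that is, when the chosen crossing of $H(1)$ is quasi-alternating. In that case, $H(r)\in\QA$ for all $r>0$ by \cite[Theorem 2.1]{CK}. The converse holds because links in $\QA$ have nonzero determinant. We have also shown that the chosen crossing is quasi-alternating exactly when $H$ is quasi-alternating on $[0,\infty]$, which gives the last statement.
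\end{proof}

\begin{lemma}\label{closure}
If $J$ supports $T$ and $r\notin J$, then $T\{r\}\in\QA$. Hence $F(T)\in J$, provided $J$ omits some slope.
\end{lemma}

\begin{proof}
For $x\neq r$, the link $N([x]+[-r])$ is two-bridge with nonzero determinant. So the exterior $X\mapsto N(X+[-r])$ is quasi-alternating on $J$.
\end{proof}

An edge of a network that lies on no simple path from $s$ to $t$ belongs to a subgraph attached at a single vertex. This subgraph contributes a connected summand with a connected alternating diagram. We say that $G$ is \emph{trimmed} if it has no such edges. Trimming does not change $m$, $k$ or $d$.

Chbili and Kaur \cite{ChK} argue by deletion and contraction. We do the same, but we keep a minimal cut intact.

\begin{prop}\label{network}
The tangle $T(G)$ is supported by $J(G)=[m,k]\setminus\{0\}$. It is also supported by $[1/d,\infty)$.
\end{prop}

\begin{proof}
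We prove the first statement by induction on the number of edges. Since $\QA$ is closed under connected sums, we may assume that $G$ is trimmed. Fix a cut $C$ of size $k$.

Suppose first that every edge outside $C$ separates $s$ from $t$. If some edge separates $s$ from $t$, then $k=1$ and every edge does. So $G$ is a path of some length $n$, and $T(G)=[1/n]$. Otherwise all edges lie in $C$, so $G$ consists of $k$ parallel edges and $T(G)=[k]$. In both cases, $T(G)$ is rational with fraction in $J(G)$.

Now let $e\notin C$ be an edge that does not separate $s$ from $t$. It is neither a loop nor a bridge, because $G$ is trimmed. It does not join $s$ to $t$, because such edges lie in every cut. Hence $G-e$ and $G/e$ are networks. Each has $C$ as a cut, and each has at least $m$ edges joining $s$ to $t$. By induction, $J(G)$ supports both $T(G-e)$ and $T(G/e)$.

Let $H$ be quasi-alternating on $J(G)$. Then both smoothings of $H(T(G))$ at $e$ are in $\QA$. Counting spanning trees gives
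\[
v(T(G))=v(T(G-e))+v(T(G/e)).
\]
By Lemma \ref{closure}, both vectors on the right lie in the positive cone over $J(G)$. The form $\ell_H$ has no zero on this convex cone, so it has constant sign there. By \eqref{linear} the determinants add, so $H(T(G))\in\QA$.

Rotating $T(G)$ by a quarter turn and taking the mirror image gives $T(G^*)$, where $G^*$ is the dual network. This operation acts on slopes by $r\mapsto1/r$. Since $k(G^*)=d(G)$, the second statement follows from the first.
\end{proof}

\begin{lemma}\label{sum}
Let $a\leq b$ be rational numbers and $i\leq j$ integers. If $[a,b]$ supports $S$ and $[i,j]$ supports $T$, then $[a+i,b+j]$ supports $S+T$. Consequently, a sum $U$ of elementary tangles is supported by $[\kappa^-(U),\kappa^+(U)]$.
\end{lemma}

\begin{proof}
Let $H$ be quasi-alternating on $[a+i,b+j]$. For $r\in[a,b]$, put $H_r(X)=H([r]+X)$. For every integer $x\in[i,j]$, we have $H_r(x)=H(r+x)\in\QA$. For every $x\in[i,j]$, the vector $v([r]+[x])$ is nonzero and has slope $r+x$, so $\det H_r(x)\neq0$. Apply Lemma \ref{CK} to each unit interval in $[i,j]$. It shows that $H_r$ is quasi-alternating on $[i,j]$, so $H([r]+T)\in\QA$.

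Thus $X\mapsto H(X+T)$ is quasi-alternating on $[a,b]$, and $H(S+T)\in\QA$. The last statement follows from Proposition \ref{network} by induction on the number of summands.
\end{proof}

We turn to the obstruction. Write the Kauffman bracket of a tangle as $\br T=f_T\br{[0]}+g_T\br{[\infty]}$, with $f_{[1]}=A$ and $g_{[1]}=A^{-1}$. Let $\delta=-A^2-A^{-2}$. Then
\[
\br{N(T)}=\delta f_T+g_T,\qquad \br{D(T)}=f_T+\delta g_T.
\]
For $z>0$, we set $A=e^{i\pi/4}z^{-1/4}$ and $w=z-1+z^{-1}$. Then
\[
A^{-4}=-z,\qquad \delta=iz^{-1/2}(z-1),\qquad \delta^2=1-w.
\]
By Proposition \ref{thin}, the bracket of a quasi-alternating link is nonzero for all $z>0$.

Suppose that $D(T)\in\QA$, and define $\sigma_T=f_T/\br{D(T)}$. This is a variant of the bracket ratio studied in \cite{Sikora}. In the state sum for $\br{D(T)}$, all exponents of $A$ are congruent modulo $4$, and $f_T$ is the sum over some of the states. So $\sigma_T$ is a real rational function of $z$, with no poles on $(0,\infty)$. Both $f$ and $\br{D(\cdot)}$ are multiplicative under sums, and so
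\[
\sigma_{S+T}=\sigma_S\,\sigma_T,\qquad \sigma_{[n]}=z^{-n},\qquad \sigma_{-T}(z)=\sigma_T(1/z).
\]

\begin{lemma}\label{sign}
If $N(T)$ and $D(T)$ are in $\QA$, then $\psi_T=(1-w\sigma_T)/(z-1)$ has the same sign as $F(T)$ for all $z>0$.
\end{lemma}

\begin{proof}
From $\delta^2=1-w$ we get $\delta\br{N(T)}=\br{D(T)}-wf_T$. Therefore
\[
\psi_T=iz^{-1/2}\,\br{N(T)}/\br{D(T)}.
\]
So the real function $\psi_T$ is continuous and has no zero on $(0,\infty)$. At $z=1$ it equals $ig_T/f_T$, which is $F(T)$ by \cite{GK}.
\end{proof}

\begin{lemma}\label{growth}
Let $U$ be a sum of elementary tangles. Then $\sigma_U=O(z^{-\kappa^+(U)})$ as $z\to\infty$, and $\sigma_U=O(z^{-\kappa^-(U)})$ as $z\to0$. For a network $G$, we also have $\sigma_{T(G)}=1+O(z^{d-1})$ as $z\to0$.
\end{lemma}

\begin{proof}
By Lemmas \ref{closure} and \ref{sum}, $D(U)\in\QA$, so $\sigma_U$ is defined. It suffices to treat one summand $T$, which is narrow or positive alternating.

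Let $T$ be supported by $(j,j+1)$. By Lemma \ref{closure}, Lemma \ref{sign} applies to $T+[-j]$ and to $T+[-j-1]$. The first has positive fraction, and the second has negative fraction. Hence $\sigma_T$ lies between $z^{-j}/w$ and $z^{-j-1}/w$ for all $z>0$. This gives both estimates.

Let $T=T(G)$. A connected summand does not change $\sigma_T$, so we may assume that $G$ is trimmed. Let $G$ have $V$ vertices and $E$ edges. For a set $X$ of edges, let $c(X)$ be the number of components of the spanning subgraph with edge set $X$, and let $\nu(X)=|X|-V+c(X)$ be its nullity.

The state in which exactly the edges of $X$ are contracted has weight $A^{E-2|X|}$. If $X$ does not join $s$ to $t$, this state is $[0]$ with $c(X)+\nu(X)-2$ circles. Otherwise it is $[\infty]$ with $c(X)+\nu(X)-1$ circles. We have $A^2\delta=z^{-1}-1$ and $A^{-2}\delta=z-1$. So, with $u=A^{E-2V+4}$,
\begin{align}
f_T/u&=\sum_{X\text{ not joining }s,t}(z^{-1}-1)^{c(X)-2}(z-1)^{\nu(X)},\label{f}\\
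\delta g_T/u&=\sum_{X\text{ joining }s,t}(z^{-1}-1)^{c(X)-1}(z-1)^{\nu(X)+1}.\label{g}
\end{align}

The sum of \eqref{f} and \eqref{g} is the Tutte polynomial of $G/st$ at $(x,y)=(z^{-1},z)$, as in \cite{Th}. Since $G$ is trimmed, $G/st$ has no bridges and has exactly $m$ loops. Its rank is $V-2$ and its nullity is $E-V+2$. So its Tutte polynomial, whose coefficients are nonnegative integers, contains the monomials $y^{E-V+2}$ and $x^{V-2}y^m$. Therefore
\begin{equation}\label{D}
\br{D(T)}/u\ \geq\ \max\big(z^{E-V+2},\ z^{m-V+2}\big).
\end{equation}

Each $X$ in \eqref{f} is disjoint from a cut $C$ that is minimal under inclusion. Since $G-C$ has two components,
\[
\nu(X)\leq E-|C|-V+2\leq E-V+2-k.
\]
With \eqref{D}, this gives $\sigma_T=O(z^{-k})$ as $z\to\infty$. Since $c(X)\leq V$, the sum \eqref{f} is $O(z^{2-V})$ as $z\to0$, and so $\sigma_T=O(z^{-m})$.

Finally, each $X$ in \eqref{g} has $c(X)\leq V-d$. So that sum is $O(z^{d+1-V})$ as $z\to0$. By \eqref{D}, $1-\sigma_T=\delta g_T/\br{D(T)}=O(z^{d-1})$.
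\end{proof}

\begin{prop}\label{obstruct}
Let $U$ be a sum of elementary tangles with $\kappa^-(U)\leq-2$ and $\kappa^+(U)\geq2$. Then $N(U)\notin\QA$.
\end{prop}

\begin{proof}
By Lemma \ref{growth}, $w\sigma_U\to0$ both as $z\to0$ and as $z\to\infty$. So $\psi_U$ is negative for small $z$ and positive for large $z$. Since $D(U)\in\QA$, Lemma \ref{sign} shows that $N(U)\notin\QA$.
\end{proof}

When the diagram $N(U)$ is adequate, Proposition \ref{obstruct} also follows from \cite{Kh}. For Montesinos links, see \cite{CO, QCQ, Issa}.

\begin{proof}[Proof of Theorem \ref{main}]
If $\kappa^-(U)\geq0$, then $[0,\infty]$ supports $U$ by Lemma \ref{sum}. So $U$ is universal by Lemma \ref{CK}.

Suppose that $\kappa^-(U)\leq-1$. Let $R=[2/3]+[-1/2]$, so that $v(R)=(1,6)$. The link $N(R)$ is two-bridge with determinant $1$, and $D(R)$ is the connected sum of a trefoil and a Hopf link. By Lemma \ref{CK}, the exterior $X\mapsto N(R+X)$ is quasi-alternating on $[0,\infty]$.

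Let $Y$ be the sum of $j\geq1$ copies of $[1/2]$, and let $H(X)=N(R+Y+X)$. Then $H(0)\in\QA$, because $Y$ is universal. Also $H(\infty)\in\QA$, because it is a connected sum of non-split alternating links. Since $F(R+Y)$ is positive and finite, $H$ is quasi-alternating on $[0,\infty]$ by Lemma \ref{CK}. On the other hand,
\[
\kappa^-(R+Y+U)=\kappa^-(U)-1\leq-2,\qquad \kappa^+(R+Y+U)=\kappa^+(U)+j+1.
\]
For large $j$, Proposition \ref{obstruct} gives $H(U)\notin\QA$. So $U$ is not universal.
\end{proof}

\begin{remark}\label{examples}
(1) The tangle $R=[2/3]+[-1/2]$ satisfies $N(R+[r])\in\QA$ for all $r\in[0,\infty]$. It is not universal, since $\kappa^-(R)=-1$.

(2) Let $G$ consist of two triple edges in series. Then $U=[3]+(-T(G))$ is universal. Up to mirror image, $N(U)$ is the pretzel knot $P(3,3,-3)=9_{46}$, which is not quasi-alternating \cite{Greene}. In particular, $U$ is not isotopic to an alternating tangle.

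(3) If $U$ is a sum of elementary tangles with $\kappa^-(U)\geq1$, then the reframing $r\mapsto r/(r+1)$ turns $U$ into a narrow tangle. This can serve as a summand in a further application of Theorem \ref{main}.
\end{remark}

\section{Montesinos tangles}\label{sec:mont}

By Lemma \ref{CK}, a reframed tangle $\varphi T$ is universal if and only if the Farey arc $\varphi^{-1}[0,\infty]$ supports $T$. So to treat all framings of $T$ at once, we must find all Farey arcs that support it.

Up to reframing, a Montesinos tangle that is not rational has the form $[A_1]+\dots+[A_n]$, with $n\geq2$ and $0<A_i<1$. Define
\begin{align*}
a&=\begin{cases}\max_i A_i&\text{if }A_i+A_j\leq1\text{ for all }i\neq j,\\ 1&\text{otherwise,}\end{cases}\\
b&=\begin{cases}n-1+\min_i A_i&\text{if }A_i+A_j\geq1\text{ for all }i\neq j,\\ n-1&\text{otherwise.}\end{cases}
\end{align*}

\begin{theorem}\label{mont}
A Farey arc $J$ supports $[A_1]+\dots+[A_n]$ if and only if $J$ contains $[a,b]$ and the interior of $J$ contains $[1,n-1]$.
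\end{theorem}

We use the following classification. The links in it were shown to be quasi-alternating in \cite{CO, QCQ}, and the converse is due to Issa.

\begin{theorem}[{\cite[Theorem 1]{Issa}}]\label{issa}
Let $p\geq2$, $e\in\mathbb Z$ and $0<x_i<1$. The link $N([x_1]+\dots+[x_p]+[-e])$ is quasi-alternating if and only if one of the following holds:
\begin{enumerate}
\item $e\leq0$ or $e\geq p$;
\item $e=1$ and $x_i+x_j>1$ for some $i\neq j$;
\item $e=p-1$ and $x_i+x_j<1$ for some $i\neq j$.
\end{enumerate}
\end{theorem}

To apply this to a closure $T\{r\}$ with $r$ not an integer, we write $[-r]=[e-r]+[-e]$ with $e=\lceil r\rceil$.

The next two results are not restricted to Montesinos tangles. Together with Lemma \ref{sum}, the first one locates each end of a supporting arc to within one unit.

\begin{prop}\label{frames}
Let $U$ be a sum of elementary tangles with $\kappa^+-\kappa^-\geq2$. If a Farey arc $J$ supports $U$, then the interior of $J$ contains $I=[\kappa^-+1,\kappa^+-1]$.
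\end{prop}

\begin{proof}
Let $J'$ be the closure of the complement of $J$, and suppose that $J'$ meets $I$. If $J'\cap I$ contains no integer, then $I$ contains a non-integer $r\notin J$. By Lemma \ref{closure}, $U\{r\}\in\QA$. This contradicts Proposition \ref{obstruct}, because $\kappa^--\lceil r\rceil\leq-2$ and $\kappa^+-\lfloor r\rfloor\geq2$.

So $J'\cap I$ contains an integer. After taking a mirror image if necessary, and adding twists, we may assume that this integer is $1$ and that $J'\supset[1-\epsilon,1]$ for some $0<\epsilon<1$. Then $\kappa^-\leq0$ and $\kappa^+\geq2$. Choose rational numbers $B\in(1-\epsilon,1)$ and $B'\in(0,1-B)$, and let
\[
H(X)=N([-B]+[-B']+X).
\]

We claim that $H(r)\in\QA$ for all $r\notin[B,1)$. The mirror image of $H(r)$ is $N([B]+[B']+[-r])$. If $r$ is an integer, this is a two-bridge link with nonzero determinant. If $r=\infty$, it is a connected sum of two such links. Otherwise we apply Theorem \ref{issa} with $p=3$. We use (2) when $0<r<B$, (3) when $1<r<2$, and (1) in the remaining cases. This proves the claim.

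So $H$ is quasi-alternating on $J$. But $H(U)\notin\QA$ by Proposition \ref{obstruct}, which is a contradiction.
\end{proof}

\begin{lemma}\label{twist}
Suppose that $T$ is universal, $T\{1\}\in\QA$ and $1<F(T)<\infty$. Then for every integer $j\geq1$, the complement of $\big(1-\frac1j,\,1-\frac1{j+1}\big)$ supports $T$.
\end{lemma}

\begin{proof}
Let $T'$ be the image of $T$ under a reframing that acts by $r\mapsto1/(1-r)$. Then $T'$ is supported by the complement of $(0,1)$. Moreover, $D(T')=T\{1\}\in\QA$ and $F(T')<0$. We must show that the complement of $(j,j+1)$ supports $T'$.

Let $H$ be quasi-alternating on this set, and put $K(X)=H(T'+X)$. The exterior $X\mapsto H(X+[j])$ is quasi-alternating on the complement of $(0,1)$, so $K(j)\in\QA$. The link $K(\infty)$ is a connected sum of $H(\infty)$ and $D(T')$, so it is in $\QA$. For finite $x\leq j$, the tangle $T'+[x]$ has fraction less than $j$, so $\det K(x)\neq0$. By Lemma \ref{CK}, $K$ is quasi-alternating on $[-\infty,j]$. In particular, $H(T')=K(0)\in\QA$.
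\end{proof}

\begin{proof}[Proof of Theorem \ref{mont}]
Let $T=[A_1]+\dots+[A_n]$, so that $\kappa^-=0$ and $\kappa^+=n$. Taking the mirror image and adding $n$ twists replaces each $A_i$ by $1-A_i$, and each slope $r$ by $n-r$. This symmetry exchanges the roles of $a$ and $b$.

Suppose that $J$ supports $T$. Its interior contains $[1,n-1]$ by Proposition \ref{frames}. If $a<r<1$, then no two of the numbers $A_1,\dots,A_n,1-r$ have sum greater than $1$. By Theorem \ref{issa}, with $e=1$ and $p=n+1\geq3$, we get $T\{r\}\notin\QA$. So $r\in J$ by Lemma \ref{closure}. As $J$ is closed, it contains $[a,1]$. By symmetry it contains $[n-1,b]$.

Conversely, suppose that $J$ satisfies the two conditions. Let $J'$ be the closure of its complement. Then $J'$ is a Farey arc, and $1\notin J'$. Edges of the Farey tessellation do not cross, so no neighbor of $1$ is interior to $J'$. In particular, $\infty$ is not. So $J'$ lies in $[-\infty,a]$ or in $[b,\infty]$, and by symmetry we may assume the former. Thus $J\supset[a,\infty]$.

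If $a<1$, then $a=A_i$ for some $i$. Apply Lemma \ref{sum}, with $\{a\}$ as the support of $[A_i]$ and $[0,1]$ as the support of each other summand. The lemma holds with the summands in either order, by rotating the tangle through a half turn. It shows that $[a,a+n-1]$ supports $T$, and hence so does $J$.

If $a=1$, then $A_i+A_j>1$ for some $i\neq j$. So $F(T)>1$, and $T\{1\}\in\QA$ by Theorem \ref{issa}(2). The slopes $0,\frac12,\frac23,\dots$ are neighbors of $1$. Therefore $J'$ lies in $[-\infty,0]$, or in $[1-\frac1j,1-\frac1{j+1}]$ for some $j\geq1$. In the first case, $J$ supports $T$ because $T$ is universal. In the second case, it does so by Lemma \ref{twist}.
\end{proof}

\begin{remark}
The proofs above show that $T\{r\}\notin\QA$ for every non-integer $r\in(a,b)$. So if $T\{r\}\in\QA$ for all $r$ in a neighborhood of $J'$, then $J'$ misses $[a,b]$, and $J$ supports $T$. This answers Question \ref{q} affirmatively for Montesinos tangles in every framing.
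\end{remark}

\section{Twisting alternating links}\label{sec:alt}

The support in Proposition \ref{network} contains neither $0$ nor $\infty$. Consequently, the theorem of Chbili and Kaur needs no assumption on the two smoothings.

\begin{theorem}\label{weak}\
\begin{enumerate}
\item Let $c$ be any crossing of any diagram. Replacing $c$ gives a quasi-alternating link for every positive alternating tangle if and only if it does so for every $[r]$ with $0<r<\infty$.
\item Let $T$ be any tangle. Replacing a non-nugatory crossing of a connected alternating diagram by $T$ always gives a quasi-alternating link if and only if $N(T+[r])\in\QA$ for all $0<r<\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
The tangles $[r]$ with $0<r<\infty$ are positive alternating, and $(0,\infty)$ supports every positive alternating tangle. This proves (1). A connected alternating diagram with a chosen non-nugatory crossing is $N([1]+T(G))$, where the network $G$ is the Tait graph with the edge of that crossing removed. Every network arises in this way. So (2) is (1) for the exterior $X\mapsto N(T+X)$.
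\end{proof}

For example, let $c$ be a crossing in the last column of the pretzel knot $P(-3,-3,4)$. One of its smoothings is $P(-3,-3,3)$, so $c$ is not a quasi-alternating crossing. Replacing $c$ by $[r]$ with $0<r<\infty$ gives $N([-1/3]+[-1/3]+[x])$ with $0<x<1/3$. This link is quasi-alternating by Theorem \ref{issa}. Hence every positive alternating tangle can be inserted at $c$.

Finally, we twist a crossing of an alternating diagram in the wrong direction. Abchir and Sabak \cite{AS} constructed quasi-alternating links of this kind, starting from almost alternating diagrams already known to represent quasi-alternating links.

\begin{theorem}\label{wrong}
Let $c$ be a non-nugatory crossing of a connected alternating diagram $N([1]+T(G))$. For $0<r<\infty$, let $L_r$ be obtained by replacing $c$ with $[-r]$.
\begin{enumerate}
\item If $r>k$ or $r<1/d$, then $L_r$ is quasi-alternating.
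\item If $k,d\geq2$ and $1/(d-1)<r<k-1$, then $L_r$ is not quasi-alternating.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $T=T(G)$, so that $L_r=T\{r\}$. Part (1) follows from Proposition \ref{network} and Lemma \ref{closure}.

In part (2), we have $m=0$ because $d\geq2$. If $r>1$, then $T+[-r]$ has $\kappa^-=-\lceil r\rceil\leq-2$ and $\kappa^+=k-\lfloor r\rfloor\geq2$, so Proposition \ref{obstruct} applies. Passing to the dual network exchanges $k$ with $d$ and $r$ with $1/r$. This covers the case $r<1$.

If $r=1$, then $k,d\geq3$. Let $U=T+[-1]$, so that $w\sigma_U=(1-z+z^2)\sigma_T$. By Lemma \ref{growth}, this tends to $0$ as $z\to\infty$, and it equals $1-z+O(z^2)$ as $z\to0$. So $\psi_U$ is positive for large $z$ and negative for small $z$. By Lemma \ref{sign}, $L_1\notin\QA$.
\end{proof}

If $G$ consists of parallel paths of lengths $p_1,\dots,p_n$, then $d=\min p_i$ and $L_{1/q}$ is the pretzel link $P(p_1,\dots,p_n,-q)$. In this case, part (1) recovers \cite[Theorem 3.2(1)]{CK}.

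For $k,d\geq2$, Theorem \ref{wrong} decides the status of $L_r$ for every $r$ outside the intervals $[\frac1d,\frac1{d-1}]$ and $[k-1,k]$. Theorem \ref{issa} shows that inside these intervals the answer depends on more than $k$ and $d$. We do not determine it for a general network.

\end{document}
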